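\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Td}{T_{\mathrm{d}}}
\newcommand{\Tc}{T_{\mathrm{c}}}

\begin{document}

\title[The twisted paraproduct by convexity]{Bounding the twisted paraproduct by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kova\v{c}'s theorem on the dyadic and continuous twisted paraproducts, with all of its exponents and endpoint statements. One convexity inequality in Hilbert space replaces both the single tree estimate and the decomposition into trees.
\end{abstract}

\maketitle

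\section{Introduction and overview of the proof}

For $k\in\Z$, let $\E_k$ be the operator that averages a function on $\R$ over each dyadic interval of length $2^{-k}$, and put $\Delta_k:=\E_{k+1}-\E_k$. For a kernel $\theta$ write $\theta_k(t):=2^k\theta(2^kt)$ and $\PP_\theta f:=f*\theta$. Fix $\varphi,\psi\in\mathrm{C}^1(\R)$ such that\footnote{The notation $A\lesssim B$ means $A\leq CB$, where $C$ may depend on the exponents and on the constant in \eqref{decay}, but never on the input functions or on the number of scales.}
\begin{equation}\label{decay}
|\theta(t)|+|\theta'(t)|\lesssim(1+|t|)^{-3}
\end{equation}
holds for $\theta=\varphi$ and $\theta=\psi$, and such that $\hat\psi(\xi)=0$ unless $\frac12\leq|\xi|\leq2$. A superscript $(1)$ or $(2)$ tells in which variable an operator acts. The dyadic and continuous \emph{twisted paraproducts} of two functions on $\R^2$ are
$$ \Td(F,G):=\sum_{k\in\Z}(\E_k^{(1)}F)(\Delta_k^{(2)}G),\qquad
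\Tc(F,G):=\sum_{k\in\Z}(\PP_{\varphi_k}^{(1)}F)(\PP_{\psi_k}^{(2)}G). $$
Given $1\leq p,q\leq\infty$, define $r$ by $\frac1r=\frac1p+\frac1q$ and consider the inequalities
\begin{align}
\|T(F,G)\|_{\LL^r}&\lesssim\|F\|_{\LL^p}\|G\|_{\LL^q},\label{strong}\\
\|T(F,G)\|_{\LL^{r,\infty}}&\lesssim\|F\|_{\LL^p}\|G\|_{\LL^q},\label{weak}
\end{align}
where $\LL^{\infty,\infty}:=\LL^\infty$. We give a new proof of the following result, by which Kova\v{c} \cite{K} settled a problem of Demeter and Thiele \cite{DT}.

\begin{theorem}[Kova\v{c}]\label{main}
Let $T$ be either $\Td$ or $\Tc$.
\begin{itemize}
\item[(a)] If $1<p,q<\infty$ and $\frac1p+\frac1q>\frac12$, then \eqref{strong} holds.
\item[(b)] If $1\leq p,q<\infty$ and $\min(p,q)=1$, then \eqref{weak} holds.
\item[(c)] If $\max(p,q)=\infty$, then \eqref{weak} is false, unless $T$ is the zero operator.
\end{itemize}
\end{theorem}

The exception in (c) only excludes trivial choices such as $\psi=0$.

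The heart of the proof is Lemma \ref{energy} together with Proposition \ref{core}. We stack $F$ and the dualizing function into one matrix $W$, with rows indexed by $x$ and columns indexed by $y$. On any dyadic rectangle, the Gram matrices $WW^*$ and $W^*W$ have the same Hilbert--Schmidt norm $N$. The first matrix is an average over $y$ and the second is an average over $x$. By convexity, $N^s$ therefore increases on average whichever side of the rectangle is halved, and for $s>1$ the increase controls the paraproduct. Taking $s$ close to $1$ gives estimates arbitrarily close to the critical line $\frac1p+\frac1q=\frac12$.

This argument occupies Sections \ref{secgram} and \ref{seccritical}. Section \ref{secrange} derives (a) and (b) from a single distributional inequality, Section \ref{seccont} compares $\Tc$ with $\Td$, and Section \ref{seccounter} proves (c) for both operators at once.

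\medskip
\noindent\textbf{Earlier work.}
The proof in \cite{K} alternates a telescoping identity with the Cauchy--Schwarz inequality to estimate a tree of dyadic squares. It then sorts all squares into trees according to three local sizes and sums over these sizes. The shortcut in the last section of \cite{K} avoids trees, but it starts only from $(p,q)=(4,2)$ and $(2,4)$ and misses part of the range. Trees or stopping times remain in the Bellman function, martingale and continuous versions of the method \cite{K2,KS,D,DFR}.

The argument closest to ours is that of Kova\v{c} and \v{S}kreb \cite{KS}. In our notation, the part of their control process that involves $F$ and the dualizing function is $\frac14N^2$. It gives $(p,q)=(4,2)$, and they obtain other exponents by a stopping time argument. For scalar $W$, the quantity $N^{1/2}$ is the Gowers box norm used in \cite{K}. Our observation is that the lower powers of $N$ are monotone too, with a usable gain, so that no localization is needed.

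Convex energies of Gram matrices also drive the recent work on the triangular Hilbert transform \cite{O1,O2,LLWW}, and we do not claim that idea. That problem is harder, and its treatment involves spectral energies and noncommutative trace inequalities. Here the parallelogram law suffices, and we use no result of those papers.

Several other ideas are borrowed. The passage from a convexity gain to an $\LL^p$ bound through a maximal function imitates Stein's proof of the Littlewood--Paley inequality \cite[Ch.~IV, \S2]{S}. The fiberwise Calder\'on--Zygmund decomposition is due to Bernicot \cite{B}. From \cite{K} we take summation by parts, the use of the square function of \cite{JSW}, and the idea of disproving the endpoints with Khintchine's inequality on a thin strip. All of these steps are carried out below.

\section{Notation and standard tools}\label{secnotation}

We write $\langle f\rangle_E$ or $\langle f(x)\rangle_{x\in E}$ for the average of $f$ over $E$, and $s'$ for the exponent conjugate to $s$. Dyadic intervals contain their left endpoints but not their right ones. The left and right halves of $I$ are $I_0$ and $I_1$, and $\mathcal{Q}_k$ is the set of dyadic squares of side $2^{-k}$.

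Let $(A_k,B_k)$ stand for $(\E_k,\Delta_k)$ or $(\PP_{\varphi_k},\PP_{\psi_k})$, and let
$$ T^n(F,G):=\sum_{|k|\leq n}(A_k^{(1)}F)(B_k^{(2)}G). $$
We prove (a) and (b) for $T^n$, uniformly in $n$. By density we may take $F$ and $G$ bounded and compactly supported. To recover $T$, note that for smooth compactly supported inputs the $k$-th term is $O(2^{-|k|})$, so the series converges uniformly. The uniform bounds and density then give convergence in measure for all $F\in\LL^p$ and $G\in\LL^q$, and Fatou's lemma passes the bounds to $T$.

Call $(p,q)\in(1,\infty)^2$ a \emph{good pair} for $T$ if $T^n$ satisfies \eqref{strong} uniformly in $n$.

We use the following one-function estimates, valid for $1<p<\infty$. The dyadic maximal operator $M$ is bounded on $\LL^p(\R^2)$. The dyadic square function $Sf:=(\sum_k|\Delta_kf|^2)^{1/2}$ is bounded on $\LL^p(\R)$. By Mikhlin's theorem, so is a Fourier multiplier with $|m(\xi)|+|\xi m'(\xi)|\lesssim1$. If $\theta$ satisfies \eqref{decay} and $c=\int\theta$, then
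\begin{equation}\label{jsw}
\Big\|\Big(\sum_{k\in\Z}|\PP_{\theta_k}f-c\,\E_kf|^2\Big)^{1/2}\Big\|_{\LL^p(\R)}\lesssim\|f\|_{\LL^p(\R)}.
\end{equation}
For $c=0$ this is the Littlewood--Paley inequality, which can be found in \cite{G} along with the preceding facts. For a smooth bump with $c=1$ it is due to Jones, Seeger, and Wright \cite{JSW}. Subtracting a multiple of the bump gives the general case. By Fubini's theorem, the estimates on $\R$ apply in either variable on $\R^2$.

\section{Convexity of Gram kernels}\label{secgram}

Let $W=(W_1,W_2)\colon\R^2\to\R^2$ be bounded and compactly supported. Its row and column \emph{Gram kernels} on a dyadic rectangle $I\times J$ are
\begin{align*}
\mathsf{R}^{ij}_{I,J}(x,x')&:=\big\langle W_i(x,y)W_j(x',y)\big\rangle_{y\in J}, && x,x'\in I,\quad i,j\in\{1,2\},\\
\mathsf{C}_{I,J}(y,y')&:=\big\langle W(x,y)\cdot W(x,y')\big\rangle_{x\in I}, && y,y'\in J.
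\end{align*}
We regard them as vectors in the Hilbert spaces $\LL^2(I^2;\R^4)$ and $\LL^2(J^2)$, with measures normalized to have mass one. Both $\|\mathsf{R}_{I,J}\|^2$ and $\|\mathsf{C}_{I,J}\|^2$ expand to
$$ \sum_{i,j}\big\langle W_i(x,y)W_j(x',y)W_i(x,y')W_j(x',y')\big\rangle_{x,x'\in I,\ y,y'\in J}. $$
Together with the Cauchy--Schwarz inequality in the definition of $\mathsf{C}_{I,J}$, this gives
\begin{equation}\label{gram}
N(I\times J):=\|\mathsf{R}_{I,J}\|=\|\mathsf{C}_{I,J}\|\leq\langle|W|^2\rangle_{I\times J}.
\end{equation}
For a dyadic square $Q=I\times J$ put
$$ w_Q:=\langle|W|^2\rangle_Q,\qquad D_Q:=\tfrac12(\mathsf{R}_{I,J_0}-\mathsf{R}_{I,J_1}). $$
If $w_Q=0$, then $D_Q=0$, and the corresponding terms below are read as zero.

\begin{lemma}[Energy estimate]\label{energy}
For $1<s\leq2$,
$$ \sum_{k\in\Z}\sum_{Q\in\mathcal{Q}_k}|Q|\,w_Q^{s-2}\|D_Q\|^2\lesssim\int_{\R^2}|W|^{2s}. $$
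\end{lemma}

\begin{proof}
Let $\kappa:=s(s-1)/2$ and $L>0$. The function $\Phi(t):=t^s-\kappa L^{s-2}t^2$ has $\Phi'(0)=0$ and $\Phi''\geq0$ on $(0,L]$. Hence $\Phi(\|\cdot\|)$ is convex on the ball of radius $L$ in any Hilbert space. By the parallelogram law,
\begin{equation}\label{convex}
\|a\|^s+\kappa L^{s-2}\|b\|^2\leq\tfrac12\|a+b\|^s+\tfrac12\|a-b\|^s\quad\text{if }\|a\pm b\|\leq L.
\end{equation}

Take $a=\mathsf{R}_{I,J}$ and $b=D_Q$. The vectors $a\pm b$ are $\mathsf{R}_{I,J_0}$ and $\mathsf{R}_{I,J_1}$, so \eqref{gram} allows $L=2w_Q$. This proves the first inequality in
$$ N(Q)^s+\kappa(2w_Q)^{s-2}\|D_Q\|^2\leq\frac12\sum_{\beta=0}^1N(I\times J_\beta)^s\leq\frac14\sum_{\alpha,\beta=0}^1N(I_\alpha\times J_\beta)^s. $$
The second holds because $\mathsf{C}_{I,J_\beta}$ is the midpoint of $\mathsf{C}_{I_0,J_\beta}$ and $\mathsf{C}_{I_1,J_\beta}$. Thus the energies $\mathcal{E}_k:=\sum_{Q\in\mathcal{Q}_k}|Q|N(Q)^s$ satisfy
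$$ 2^{s-2}\kappa\sum_{Q\in\mathcal{Q}_k}|Q|\,w_Q^{s-2}\|D_Q\|^2\leq\mathcal{E}_{k+1}-\mathcal{E}_k. $$
Now sum in $k$, noting that $0\leq\mathcal{E}_k\leq\int|W|^{2s}$ by \eqref{gram} and Jensen's inequality.
\end{proof}

\section{Proving estimates near the critical line}\label{seccritical}

\begin{proposition}\label{core}
For $1<s<2$, the pair $(2s,s')$ is good for $\Td$.
\end{proposition}

\begin{proof}
By linearity and duality it suffices to bound $\int\Td^n(F,G)H$ for real, bounded, compactly supported functions with
$\|F\|_{\LL^{2s}}=\|G\|_{\LL^{s'}}=\|H\|_{\LL^{2s}}=1$. Take $W:=(H,F)$.

On a square $Q=I\times J\in\mathcal{Q}_k$ we have $\E_k^{(1)}F(x,y)=\langle F(x',y)\rangle_{x'\in I}$. Also, for some function $g$ on $I$, the difference $\Delta_k^{(2)}G(x,y)$ equals $g(x)$ for $y\in J_0$ and $-g(x)$ for $y\in J_1$. Therefore
$$ \big\langle(\E_k^{(1)}F)(\Delta_k^{(2)}G)H\big\rangle_Q=\big\langle g(x)D_Q^{12}(x,x')\big\rangle_{x,x'\in I}, $$
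which is at most $\|D_Q\|\langle|\Delta_k^{(2)}G|^2\rangle_Q^{1/2}$ in absolute value. Sum over the squares, and use the Cauchy--Schwarz inequality, Lemma \ref{energy}, and the fact that $w_Q\leq M(|W|^2)$ on $Q$:
\begin{align*}
\Big|\int\Td^n(F,G)H\Big|^2
&\leq\Big(\sum_{k,\,Q\in\mathcal{Q}_k}|Q|\,w_Q^{s-2}\|D_Q\|^2\Big)\Big(\sum_{k,\,Q\in\mathcal{Q}_k}w_Q^{2-s}\int_Q|\Delta_k^{(2)}G|^2\Big)\\
&\lesssim\int_{\R^2}\big(M(|W|^2)\big)^{2-s}(S^{(2)}G)^2\\
&\leq\|M(|W|^2)\|_{\LL^s}^{2-s}\,\|S^{(2)}G\|_{\LL^{s'}}^2\lesssim1.
\end{align*}
H\"older's inequality applies in the last line because $\frac{2-s}{s}+\frac{2}{s'}=1$.
\end{proof}

\begin{proposition}\label{seed}
If $1\leq p,q<\infty$ and $\frac1p+\frac1q>\frac12$, then $\Td$ has a good pair $(p_0,q_0)$ with $p_0>p$ and $q_0>q$.
\end{proposition}

\begin{proof}
The product rule for differences gives
\begin{align*}
\Td^n(F,G)={}&\Big[(\E_k^{(1)}F)(\E_k^{(2)}G)\Big]_{k=-n}^{k=n+1}-\sum_{|k|\leq n}(\Delta_k^{(1)}F)(\Delta_k^{(2)}G)\\
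&-\sum_{|k|\leq n}(\Delta_k^{(1)}F)(\E_k^{(2)}G).
\end{align*}
The first sum is dominated by $(S^{(1)}F)(S^{(2)}G)$, so H\"older's inequality bounds both it and the boundary terms. The second sum is $\Td^n$ with the two functions and the two variables interchanged. Hence $(s',2s)$ is good as well.

Both pairs have the target space $\LL^{(2s)'}$. By the bilinear Riesz--Thorin theorem \cite[Theorem 4.4.1]{BL}, $(p_0,q_0)$ is good whenever $(\frac1{p_0},\frac1{q_0})$ lies on the segment from $(\frac1{2s},\frac1{s'})$ to $(\frac1{s'},\frac1{2s})$. As $s\downarrow1$, these segments converge to the segment from $(\frac12,0)$ to $(0,\frac12)$. By hypothesis the latter meets the open rectangle $(0,\frac1p)\times(0,\frac1q)$, and hence so do the former when $s$ is close to $1$.
\end{proof}

\section{Lowering the exponents}\label{secrange}

We perform Bernicot's decomposition on both functions simultaneously. The resulting inequality can be integrated directly, as in the proof of Marcinkiewicz's theorem.

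\begin{lemma}\label{lower}
Let $T$ be $\Td$ or $\Tc$, and let $(p_0,q_0)$ be good for $T$. Then, uniformly in $n$, the operator $T^n$ satisfies \eqref{weak} for $1\leq p\leq p_0$, $1\leq q\leq q_0$, and \eqref{strong} for $1<p<p_0$, $1<q<q_0$.
\end{lemma}

\begin{proof}
Put $\mu_a(F):=\int_{\R^2}\min(|F|,|F|^a)$. We claim that, for a large constant $C$,
\begin{equation}\label{distribution}
\big|\{|T^n(F,G)|>C\}\big|\lesssim\mu_{p_0}(F)+\mu_{q_0}(G).
\end{equation}

First, if $b$ has integral zero and is supported on a dyadic interval $I$, then
\begin{equation}\label{atom}
\int_{\R\setminus3I}\sum_k\big(|A_kb|+|B_kb|\big)\lesssim\|b\|_{\LL^1}.
\end{equation}
In the dyadic case the integrand vanishes. In the continuous case, at distance $d\geq\frac32|I|$ from the center of $I$, the mean value theorem and \eqref{decay} bound it by a multiple of
$\|b\|_{\LL^1}|I|\sum_k4^k(1+2^kd)^{-3}\lesssim\|b\|_{\LL^1}|I|d^{-2}$.

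For each $y$, select the maximal dyadic intervals $I$ with $\langle|F(\cdot,y)|\rangle_I>2$. Values at most $1$ contribute less than half of $\int_I|F(\cdot,y)|$, so
\begin{equation}\label{selected}
2|I|\leq\int_I|F(\cdot,y)|\leq2\int_{I\cap\{|F(\cdot,y)|>1\}}|F(\cdot,y)|.
\end{equation}
Obtain $F_{\mathrm g}$ from $F$ by replacing $F(\cdot,y)$ with its average on each selected interval, and set $F_{\mathrm b}:=F-F_{\mathrm g}$. The function $F_{\mathrm g}$ is measurable, since it equals $\E_k^{(1)}F$ for the least $k$ with $\E_k^{(1)}|F|>2$, and equals $F$ if there is no such $k$. We have $|F_{\mathrm g}|\leq4$ on the selected intervals and $|F_{\mathrm g}|=|F|\leq2$ almost everywhere else.

Let $U:=\sum_k|A_k^{(1)}F_{\mathrm b}|$. On each fiber, \eqref{atom} and Chebyshev's inequality bound the measure of $\{U>1\}$ by a multiple of $\sum_I\big(|I|+\int_I|F(\cdot,y)|\big)$. Using \eqref{selected} and integrating in $y$, we obtain
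$$ |\{U>1\}|+\|F_{\mathrm g}\|_{\LL^{p_0}}^{p_0}\lesssim\mu_{p_0}(F). $$
Decompose $G$ in the same way in the second variable. With $V:=\sum_k|B_k^{(2)}G_{\mathrm b}|$,
$$ |\{V>1\}|+\|G_{\mathrm g}\|_{\LL^{q_0}}^{q_0}\lesssim\mu_{q_0}(G). $$
Since $A_k$ and $B_k$ are uniformly bounded on $\LL^\infty$,
$$ |T^n(F,G)-T^n(F_{\mathrm g},G_{\mathrm g})|\lesssim U+V+UV. $$
Finally, with $\frac1{r_0}=\frac1{p_0}+\frac1{q_0}$, the hypothesis and Young's inequality give
$$ \big|\{|T^n(F_{\mathrm g},G_{\mathrm g})|>1\}\big|\lesssim\big(\|F_{\mathrm g}\|_{\LL^{p_0}}\|G_{\mathrm g}\|_{\LL^{q_0}}\big)^{r_0}\leq\|F_{\mathrm g}\|_{\LL^{p_0}}^{p_0}+\|G_{\mathrm g}\|_{\LL^{q_0}}^{q_0}. $$
The last four displays prove \eqref{distribution}.

Now let $\|F\|_{\LL^p}=\|G\|_{\LL^q}=1$. For $t>0$, bilinearity turns \eqref{distribution} into
$$ \big|\{|T^n(F,G)|>Ct^{1/r}\}\big|\lesssim\mu_{p_0}(t^{-1/p}F)+\mu_{q_0}(t^{-1/q}G). $$
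If $1\leq p\leq p_0$, then $\min(v,v^{p_0})\leq v^p$ for $v\geq0$, and likewise for $q$. So the right side is at most $2/t$, which is \eqref{weak}. For \eqref{strong}, integrate in $t$. The left side yields $C^{-r}\|T^n(F,G)\|_{\LL^r}^r$. On the right, Tonelli's theorem and scaling give
$$ \int_0^\infty\mu_{p_0}(t^{-1/p}F)\,dt=\|F\|_{\LL^p}^p\int_0^\infty\min(t^{-1/p},t^{-p_0/p})\,dt. $$
This is a finite constant when $1<p<p_0$, and the term with $G$ is treated identically.
\end{proof}

Proposition \ref{seed} and Lemma \ref{lower} prove (a) and (b) for $\Td$.

\section{Passing to the continuous operator}\label{seccont}

The same two results prove (a) and (b) for $\Tc$ once we have the following.

\begin{lemma}
Every good pair $(p,q)$ for $\Td$ is good for $\Tc$.
\end{lemma}

\begin{proof}
Put $G_k:=\PP_{\psi_k}^{(2)}G$ for $|k|\leq n$ and $G_k:=0$ otherwise, and define
$$ \widetilde G:=\sum_kG_k,\qquad e_k:=\sum_{j<k}G_j-\E_k^{(2)}\widetilde G. $$
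Since $\hat\psi$ is $\mathrm{C}^1$ and supported in $\frac12\leq|\xi|\leq2$, Mikhlin's theorem gives $\|\widetilde G\|_{\LL^q}\lesssim\|G\|_{\LL^q}$.

Fix a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Then $\PP_{\chi_k}^{(2)}$ fixes $G_j$ for $j<k$ and annihilates it for $j\geq k+2$, so
$$ e_k=(\PP_{\chi_k}^{(2)}-\E_k^{(2)})\widetilde G-\PP_{\chi_k}^{(2)}G_k-\PP_{\chi_k}^{(2)}G_{k+1}. $$
Applying \eqref{jsw} to $\chi$ and to the mean zero kernels $\chi*\psi$ and $\chi*\psi_1$, we get
\begin{equation}\label{errors}
\Big\|\Big(\sum_k|e_k|^2\Big)^{1/2}\Big\|_{\LL^q}\lesssim\|G\|_{\LL^q}.
\end{equation}

Let $c:=\int\varphi$. As $G_k=\Delta_k^{(2)}\widetilde G+e_{k+1}-e_k$, summation by parts gives
\begin{align*}
\Tc^n(F,G)={}&c\,\Td^n(F,\widetilde G)+\sum_{|k|\leq n}\big(\PP_{\varphi_k}^{(1)}F-c\,\E_k^{(1)}F\big)G_k\\
&-c\sum_{|k|\leq n}(\Delta_k^{(1)}F)\,e_{k+1}+c\Big[(\E_k^{(1)}F)\,e_k\Big]_{k=-n}^{k=n+1}.
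\end{align*}
The first term is bounded by hypothesis. Each of the two sums is dominated by a product of two square functions. H\"older's inequality, \eqref{jsw}, \eqref{errors}, and the boundedness of $S$ therefore control these sums and the boundary terms.
\end{proof}

\section{Failure at the endpoints}\label{seccounter}

Let $T$ be $\Td$ or a nonzero $\Tc$. For $h,g\in\mathrm{C}_c^\infty(\R)$ define
$$ \tau(h,g)(x,y):=\sum_{k\in\Z}(A_kh)(x)\,(B_kg)(y). $$
The series converges uniformly, so $\tau(h,g)$ is right-continuous in each variable. Dilating $h$ and $g$ by the same power of $2$ dilates $\tau(h,g)$ accordingly. If $F(x,y)=h(x)a(y)$ and $G(x,y)=b(x)g(y)$, then $T(F,G)(x,y)=a(y)b(x)\tau(h,g)(x,y)$.

\begin{lemma}\label{bumps}
There are $h,g\in\mathrm{C}_c^\infty(\R\setminus\{0\})$ such that $\tau(h,g)(0,0)\neq0$, and such that translating $h$ or $g$ by an integer translates $\tau(h,g)$ by the same amount in the corresponding variable.
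\end{lemma}

\begin{proof}
For $\Td$ take $h=g$ supported in $(\frac14,1)$, with $\int_0^{1/2}g=1=-\int_{1/2}^1g$. Then $\E_kg(0)$ is $2$ for $k=1$ and $0$ otherwise, so $\tau(g,g)(0,0)=-4$. The operator $\E_k$ commutes with integer translations if $k>0$, and it annihilates all integer translates of $g$ if $k\leq0$.

For $\Tc$ the translation property is automatic. The distribution $K:=\sum_k\varphi_k\otimes\psi_k$ is a continuous function away from the origin, by \eqref{decay}. If no suitable $h,g$ existed, then $K$ would vanish off the axes, and hence off the origin. Its Fourier transform $\sum_k\hat\varphi(2^{-k}\xi)\hat\psi(2^{-k}\eta)$ would then be a polynomial. For each $\eta\neq0$ this function tends to $0$ as $\xi\to\infty$, so $K=0$ and $\Tc=0$.
\end{proof}

All the properties just listed are symmetric in the two variables, so it is enough to treat $p=\infty$. Suppose that \eqref{weak} holds with $p=\infty$ and some $1\leq q\leq\infty$. Multiplying $h$ by a constant, we can arrange that $|\tau(h,g)(0,y)|\geq1$ for $0\leq y<\gamma$, where $0<\gamma\leq1$. Let $\lambda$ be a power of $2$ so large that the functions $h(\lambda^j\,\cdot)$, $j\geq1$, have disjoint supports, and likewise for $g$. Constants may now depend on these choices.

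For a positive integer $m$ and $u\in\mathrm{C}_c^\infty(\R)$, put $X_j(y):=\tau(h(\lambda^j\,\cdot),u)(0,y)$ and test \eqref{weak} on
$$ F(x,y):=\mathbf{1}_{[0,1)}(y)\sum_{j=1}^mh(\lambda^jx)\,\overline{\operatorname{sgn}X_j(y)},\qquad G(x,y):=\mathbf{1}_{[0,\delta)}(x)\,u(y). $$
Here $\|F\|_{\LL^\infty}\lesssim1$ and $\|G\|_{\LL^q}=\delta^{1/q}\|u\|_{\LL^q}$. For $(x,y)\in[0,1)^2$, the value $T(F,G)(\delta x,y)$ tends to $\sum_{j}|X_j(y)|$ as $\delta\downarrow0$. Fatou's lemma therefore gives
\begin{equation}\label{fiber}
\Big\|\sum_{j=1}^m|X_j|\Big\|_{\LL^{q,\infty}([0,1))}\lesssim\|u\|_{\LL^q}.
\end{equation}
Let $\nu(y)$ be the number of indices $1\leq j\leq m$ with $|X_j(y)|\geq1$.

If $q<\infty$, choose independent uniform random signs $\varepsilon_{j,l}$ and set
$$ u(y):=\sum_{j=1}^m\sum_{0\leq l<\lambda^j}\varepsilon_{j,l}\,g(\lambda^jy-l). $$
The summands are supported in a fixed interval and have bounded overlap for each $j$. By Khintchine's inequality, the expectation of $\|u\|_{\LL^q}$ is $O(m^{1/2})$. If $0\leq\lambda^jy-l<\gamma$, then reversing $\varepsilon_{j,l}$ changes $X_j(y)$ by $\pm2\tau(h,g)(0,\lambda^jy-l)$, so $|X_j(y)|\geq1$ with probability at least $\frac12$. For each $j$ this applies on a subset of $[0,1)$ of measure $\gamma$. Thus $\int_0^1\nu$ has expectation at least $\gamma m/2$. On the other hand, weak $\LL^q$ embeds into weak $\LL^1$ on $[0,1)$, so \eqref{fiber} gives
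$$ \int_0^1\nu=\sum_{i=1}^m\big|\{y\in[0,1):\nu(y)\geq i\}\big|\lesssim\|u\|_{\LL^q}\sum_{i=1}^m\frac1i. $$
Taking expectations yields $m\lesssim m^{1/2}\log(2m)$, which is false for large $m$.

If $q=\infty$, keep only the terms with $l=0$ in $u$, so that $\|u\|_{\LL^\infty}\lesssim1$. Then \eqref{fiber} and right-continuity give $\nu(0)\lesssim1$, whereas the same reversal of signs shows that $\nu(0)$ has expectation at least $m/2$. This contradiction proves (c) and completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

For $s=2$, inequality \eqref{convex} is the parallelogram law, and Lemma \ref{energy} is a form of the telescoping argument of \cite{K,KS}. The total energy is then controlled by $\int|W|^4$, and the earlier proofs use trees to get away from this fourth power. Lemma \ref{energy} is instead available directly in $\LL^{2s}$, with $2s$ as close to $2$ as we wish.

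The gain in \eqref{convex} disappears as $s\downarrow1$. This agrees with part (c), since $(2s,s')$ tends to the forbidden pair $(2,\infty)$. Like \cite{K}, we make no claim about finite exponents with $\frac1p+\frac1q\leq\frac12$.

\end{document}
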